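\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A short construction of extractors\\ for small zero-fixing sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An $(N,k)$-zero-fixing source is a uniformly random subset of an unknown $k$-element set $V\subseteq[N]$. Pudl\'ak and R\"odl proved that, for every fixed $l$, one can deterministically extract $\Omega(k)$ bits from such a source, with exponentially small error, whenever $k$ is at least the $l$-times iterated logarithm of~$N$. By a second method they obtained a polynomial time extractor for $C\log\log\log N\leq k\leq\log N$.

We derive both theorems from one construction with a short and elementary analysis. The main step is a pairing argument: inserting or deleting the least element of $V$ shifts the first block of the random set, and so changes its color in a shift graph. The proof also improves the extracted fraction of entropy from exponentially small in $l$ to $1/(16(l+1))$.
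\end{abstract}

\section{Introduction}

A deterministic extractor is a single function that turns every random source from a given class into almost uniform bits. If the sources are random subsets of small sets, then an extractor is a coloring of subsets that is balanced inside every small set, and its existence is a question of Ramsey theory. In this paper we give a simple proof that such colorings exist even when the ground set is a tower of exponentials in the size of the source.

In a \emph{bit-fixing source}, $k$ out of $N$ bits are uniform and independent and the others are constant; see~\cite{CGH} for one of the first papers on the subject. Kamp and Zuckerman~\cite{KZ} showed that about $\frac12\log k$ bits can be extracted from these sources, however large $N$ is. For $k$ polylogarithmic in $N$, almost all the entropy can be extracted in polynomial time~\cite{GRS,DF}. Cohen and Shinkar~\cite{CS} introduced \emph{zero-fixing sources}, in which the constant bits are zeros, and extracted $\Omega(k)$ bits from them in polynomial time for $k\geq(\log\log N)^{2+\mu}$ and any fixed $\mu>0$.

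For $k=o(\log\log N)$ a random function is no longer an extractor. Pudl\'ak and R\"odl~\cite{PR} reached this range with the following two theorems (Sections 5 and~4 of the arXiv version, respectively).

\begin{enumerate}
\item[\bf(A)] \emph{For every $l$ there are $\alpha_l<1$, $\delta_l>0$ and $N_0$ such that for all $N\geq N_0$ and $\log^{(l)}N\leq k\leq N$ there is an $\alpha_l^k$-extractor for $(N,k)$-zero-fixing sources with $\lfloor\delta_lk\rfloor$ output bits. It is computable in polynomial time if $k\leq\beta\log\log N/\log\log\log N$, where $\beta>0$ is a constant.}
\item[\bf(B)] \emph{There are $\delta_1,\delta_2>0$ and $C$ such that for $C\log\log\log N\leq k\leq\log N$ there is a polynomial time $\epsilon$-extractor for $(N,k)$-zero-fixing sources with $\lfloor\delta_1k\rfloor$ output bits and $\epsilon=\max\{1/\log N,\,2^{-\delta_2k}\}$.}
\end{enumerate}

To prove (A), they cut the input set into blocks, color the blocks by a proper coloring of a shift graph, and apply a random function to the resulting word. Their analysis locates many places where the random set follows a prescribed local pattern, and uses these places to decompose the distribution of the word into a special kind of symbol-fixing sources. Their later paper~\cite{PR2}, on colorings of $k$-sets with low discrepancy, uses a decomposition into cubes in a similar way and then counts the images of the cubes. Their proof of (B) is different. It combines the stepping-up method, a randomized procedure on binary trees, and a bit-fixing extractor from~\cite{CS}.

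Our aim is to prove (A) and (B) without decomposing the source. We keep the design of the extractor in (A), a word of block colors followed by a random-like function, and change the analysis. In Section~\ref{s-shift} we show by a pairing argument that \emph{every} block contributes a full bit of min-entropy to the word, whatever the earlier blocks were (Lemma~\ref{l-pairing}). This is the new ingredient. No further structure of the word is needed: its distribution depends only on the coloring induced on the $k$ free coordinates, and there are so few of these colorings that a greedy algorithm handles all of them at once. This proves~(A), with $\delta_l=1/(16(l+1))$ in place of a fraction exponentially small in~$l$.

In Section~\ref{s-poly} we apply the same extractor to consecutive pieces of the input and obtain (B). Thus neither trees nor bit-fixing extractors are needed. The only outside result used in our proofs is the Chernoff--Hoeffding bound for fair coins.

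\section{Notation and definitions}

We write $[N]=\{1,\dots,N\}$ and identify strings in $\{0,1\}^N$ with subsets of $[N]$. Logarithms are binary, except for $\ln$, and $\log^{(l)}$ is the $l$-times iterated logarithm. We put $\exp^0(x)=x$ and $\exp^{l+1}(x)=2^{\exp^l(x)}$, so that $k\geq\log^{(l)}N$ means $N\leq\exp^l(k)$. For a function $\mu$ on a finite set and a subset $A$ of its domain, $\mu(A)$ stands for $\sum_{y\in A}\mu(y)$.

A \emph{random subset} of $V$ always means a uniformly distributed one. If $X=\{x_1<x_2<\cdots\}$ and $|X|\geq jr$, then the $j$-th \emph{$r$-block} of $X$ is $\{x_{(j-1)r+1},\dots,x_{jr}\}$.

\begin{definition}
An \emph{$(N,k)$-zero-fixing source} is a random subset of some $V\subseteq[N]$ with $|V|=k$. A function $F:\{0,1\}^N\to\{0,1\}^m$ is an \emph{$\epsilon$-extractor} for these sources if, for each such source $X$, the statistical distance of $F(X)$ from the uniform distribution is at most~$\epsilon$.
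\end{definition}

The distance in question equals $\sum_z\max\{0,\,2^{-m}-\Pr[F(X)=z]\}$. Hence lower bounds on probabilities will suffice.

\begin{fact}\label{f-lower}
If $\Pr[F(X)=z]\geq(1-\epsilon)2^{-m}$ for all $z\in\{0,1\}^m$, then $F(X)$ is $\epsilon$-close to uniform.
\end{fact}

The event that $B$ is the first $r$-block of $X$ depends only on which of the elements $v\leq\max B$ belong to $X$. This gives our second fact.

\begin{fact}\label{f-restart}
Let $X$ be a random subset of $V$. Conditioned on the first $r$-block of $X$ being $B$, the set $X\setminus B$ is a random subset of $\{v\in V\mid v>\max B\}$.
\end{fact}

Finally, by the Chernoff--Hoeffding bound~\cite{Hoe}, a random subset of a $k$-element set has fewer than $k/4$ elements with probability at most $e^{-k/8}$.

\section{An extractor based on shift graphs}\label{s-shift}

In this section we prove the following theorem.

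\begin{theorem}\label{t-main}
Let $l\geq1$, $16(l+1)\leq k\leq N$ and $k\geq\log^{(l)}N$. Then there is an $\epsilon$-extractor $F:\{0,1\}^N\to\{0,1\}^m$ for $(N,k)$-zero-fixing sources with
\[
m=\left\lfloor\frac{k}{16(l+1)}\right\rfloor\qquad\text{and}\qquad\epsilon=k^{l+2}\,2^{-m}.
\]
It is computable in time $N^{O(1)}+2^{O(k^{l+2})}$.
\end{theorem}

This implies (A). Indeed, fix $l$ and put $\delta=1/(64(l+1))$. If $N$ is large, then so is $k\geq\log^{(l)}N$, and therefore
\begin{equation}\label{e-large}
m\geq2\delta k\qquad\text{and}\qquad\epsilon\leq2^{-\delta k}.
\end{equation}
The running time is polynomial for all $k\leq(\log N)^{1/(l+2)}$, which includes the range required in~(A).

\subsection{Shift graphs}

\begin{definition}
The vertices of the \emph{shift graph} $S(N,r)$ are the $r$-element subsets of $[N]$. Whenever $x_1<\dots<x_{r+1}$, it has an edge joining $\{x_1,\dots,x_r\}$ to $\{x_2,\dots,x_{r+1}\}$. A coloring of the vertices is \emph{proper} if adjacent vertices get different colors.
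\end{definition}

That shift graphs have small chromatic number is classical~\cite{EH,HE}. We include a proof, using the color reduction of Cole and Vishkin~\cite{CV}.

\begin{lemma}\label{l-coloring}
If $k\geq2$ and $l<N\leq\exp^l(k)$, then $S(N,l+1)$ has a proper coloring $\psi$ with colors in $\{0,\dots,4k-1\}$ that is computable in time $N^{O(1)}$.
\end{lemma}

\begin{proof}
Suppose that $S(N,r)$ is properly colored by nonnegative integers less than $4\cdot2^T$, where $T\geq2$ is an integer. Write the colors in binary, with digits in positions $0,\dots,T+1$. Given $x_1<\dots<x_{r+1}$, let $a$ and $b$ be the colors of $\{x_1,\dots,x_r\}$ and $\{x_2,\dots,x_{r+1}\}$. Let $i$ be the least position in which they differ, and give $\{x_1,\dots,x_{r+1}\}$ the color $2i+a_i$, where $a_i$ is the digit of $a$ in position~$i$. This color is less than $2(T+2)\leq4T$.

A neighbor $\{x_2,\dots,x_{r+2}\}$ gets a color of the form $2j+b_j$. If the two colors were equal, we would have $i=j$ and $a_i=b_i$, contrary to the choice of~$i$. So we have colored $S(N,r+1)$ properly.

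Start with the coloring $\{x\}\mapsto x-1$ of $S(N,1)$ and apply this step $l$ times, with $T=\exp^{l-1}(k),\dots,\exp^0(k)$. To evaluate $\psi$ on a set, it suffices to color its $O(l^2)$ subsets of consecutive elements.
\end{proof}

\subsection{The colors of the blocks of a random set}

Let $\varphi$ be a proper coloring of $S(N,r)$. If $X\subseteq[N]$ has at least $tr$ elements and $X_1,\dots,X_t$ are its first $t$ $r$-blocks, we put
\[
w^t_\varphi(X):=(\varphi(X_1),\dots,\varphi(X_t)).
\]

\begin{lemma}\label{l-pairing}
Let $X$ be a random subset of any set $V\subseteq[N]$. Then for every $t\geq1$ and every word $y=(y_1,\dots,y_t)$,
\[
\Pr[\,|X|\geq tr\text{ and }w^t_\varphi(X)=y\,]\leq2^{-t}.
\]
\end{lemma}

\begin{proof}
First let $t=1$. We may assume $V\neq\emptyset$. Put $v=\min V$ and split the subsets of $V$ into pairs $Z$, $Z\cup\{v\}$ with $v\notin Z$. If $|Z|<r$, then $Z$ does not belong to the event. Otherwise $Z=\{z_1<z_2<\cdots\}$, and the first blocks of the two sets are
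\[
\{z_1,\dots,z_r\}\qquad\text{and}\qquad\{v,z_1,\dots,z_{r-1}\}.
\]
They are adjacent in $S(N,r)$, so they cannot both have color $y_1$. Hence at most one set from each pair belongs to the event.

Now let $t>1$. As we have just seen, the probability that $X_1$ exists and has color $y_1$ is at most $1/2$. Given any value of $X_1$, the set $X\setminus X_1$ is a random subset of a fixed set by Fact~\ref{f-restart}. By induction, it produces the word $(y_2,\dots,y_t)$ with probability at most $2^{-(t-1)}$.
\end{proof}

\subsection{Small families of sources and their extractors}

It is well known that a random function is an extractor for any small family of sources of high min-entropy; see, e.g.,~\cite{TV}. We prove a version that also finds the function, by the method of conditional expectations~\cite{ES,Rag}.

\begin{lemma}\label{l-greedy}
Let $Y$ be a finite set, $M\geq2$ an integer, and let $\mu_1,\dots,\mu_K:Y\to[0,M^{-4}]$ satisfy $\mu_i(Y)\leq1$. Then there is $G:Y\to[M]$ such that for all $i\in[K]$ and $z\in[M]$,
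\[
\mu_i(G^{-1}(z))\geq\frac{\mu_i(Y)}{M}-\frac{1+\ln(KM)}{M^2}.
\]
If the values $\mu_i(y)$ are rational, then $G$ can be found in time polynomial in $M$ and the total length of these values.
\end{lemma}

\begin{proof}
We choose the values of $G$ one at a time. Once $G(y)$ has been chosen, put
\[
a_{i,z}(y):=M^2\mu_i(y)\left(\frac1M-\mathbf 1[G(y)=z]\right),
\]
and consider the potential
\[
\Phi:=\sum_{i,z}\ \prod_{y}\,(1+a_{i,z}(y)),
\]
where the product is over those $y$ for which $G(y)$ has been chosen so far. Initially $\Phi=KM$. For a new $y$, the average of $a_{i,z}(y)$ over the $M$ possible values of $G(y)$ is zero. Hence one of these values does not increase $\Phi$, and we find it by trying them all. This takes polynomial time, and at the end $\Phi\leq KM$.

Fix $i$ and $z$, and write $a(y)=a_{i,z}(y)$. We have $|a(y)|\leq M^2\mu_i(y)\leq1/4$ and $\sum_ya(y)^2\leq M^4\sum_y\mu_i(y)^2\leq1$. All the products in $\Phi$ are positive, so each of them is at most $KM$. Since $\ln(1+a)\geq a-a^2$ for $|a|\leq1/4$, we get
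\[
\ln(KM)\ \geq\ \sum_ya(y)-1\ =\ M^2\left(\frac{\mu_i(Y)}M-\mu_i(G^{-1}(z))\right)-1.\qedhere
\]
\end{proof}

\subsection{The extractor}

We now prove Theorem~\ref{t-main}. Put
\[
r:=l+1,\qquad M:=2^m,\qquad t:=4m,\qquad u:=tr\leq k/4,\qquad Y:=\{0,\dots,4k-1\}^t,
\]
and identify $[M]$ with $\{0,1\}^m$. Consider all proper colorings $\varphi$ of the small shift graph $S(k,r)$ with colors in $\{0,\dots,4k-1\}$. Their number is $K\leq(4k)^{k^r}$. For each of them and each $y\in Y$, let
\[
\mu_\varphi(y):=\Pr[\,|X|\geq u\text{ and }w^t_\varphi(X)=y\,],
\]
where $X$ is a random subset of $[k]$. By Lemma~\ref{l-pairing}, $\mu_\varphi(y)\leq2^{-t}=M^{-4}$. Moreover,
\[
1\geq\mu_\varphi(Y)=\Pr[\,|X|\geq u\,]\geq1-e^{-k/8}\geq1-1/M.
\]
Let $G$ be the function given by Lemma~\ref{l-greedy} for the family $\{\mu_\varphi\}$, and let $\psi$ be the coloring of $S(N,r)$ from Lemma~\ref{l-coloring}. We define
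\[
F(X):=G(w^t_\psi(X))\quad\text{if }|X|\geq u,
\]
and $F(X):=0^m$ otherwise.

Let $X$ be a random subset of a $k$-element set $V\subseteq[N]$. The increasing bijection $[k]\to V$ preserves blocks and shifts, so it turns the restriction of $\psi$ to $V$ into one of the colorings~$\varphi$. Hence, for every $z$,
\begin{equation}\label{e-main}
\Pr[\,|X|\geq u\text{ and }F(X)=z\,]=\mu_\varphi(G^{-1}(z))\geq\frac1M\left(1-\frac{2+\ln(KM)}M\right)\geq\frac{1-\epsilon}M.
\end{equation}
In the last step we used $2+\ln(KM)\leq2+m+k^r\ln(4k)\leq k^{r+1}$, which holds because $k\geq32$. By Fact~\ref{f-lower}, $F$ is an $\epsilon$-extractor.

To compute $G$, we list the colorings $\varphi$, obtain each $\mu_\varphi$ by running through the $2^k$ subsets of $[k]$, and apply the algorithm of Lemma~\ref{l-greedy}. This takes time polynomial in $(4k)^{k^r}$, which is $2^{O(k^{l+2})}$. The word $w^t_\psi(X)$ is computed in time $N^{O(1)}$.\qed

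\section{A polynomial time extractor for sources of at most logarithmic size}\label{s-poly}

The extractor of Section~\ref{s-shift} reads only the first $u$ elements of its input. When $k$ is too large for $G$ to be computed in polynomial time, we can therefore take the extractor for a smaller size and use it repeatedly, as is usual for block sources~\cite{CG}.

\begin{theorem}\label{t-poly}
Let $l\geq2$ and $\delta=1/(64(l+1))$. There is $N_0$ such that for all $N\geq N_0$ and $\log^{(l)}N\leq k\leq\log N$ there is a polynomial time extractor for $(N,k)$-zero-fixing sources with $\lfloor\delta k\rfloor$ output bits and error at most $\max\{1/\log N,\,2^{-\delta k}\}$.
\end{theorem}

The case $l=3$ gives (B), with $C=1$ and $\delta_2=1/256$. To cover $N<N_0$ as well, take $\delta_1\leq1/256$ so small that $\lfloor\delta_1k\rfloor=0$ for all $k\leq\log N_0$.

\begin{proof}
Put $s:=\min\{k,\lfloor(\log N)^{1/(l+2)}\rfloor\}$ and $n:=\lfloor k/s\rfloor$. For large $N$ we have $s\geq\log^{(l)}N$. Let $f$ be the extractor of Section~\ref{s-shift} for $(N,s)$-zero-fixing sources, and let $m$, $\epsilon$ and $u$ be its parameters. It is computable in polynomial time, and by~(\ref{e-large}), $m\geq2\delta s$ and $\epsilon\leq2^{-\delta s}$. Denoting the $u$-blocks of $X$ by $Z_1,Z_2,\dots$, we define
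\[
F(X):=(f(Z_1),\dots,f(Z_n))\quad\text{if }|X|\geq nu,
\]
and $F(X):=0^{nm}$ otherwise.

We claim that if $X$ is a random subset of $V\subseteq[N]$ and $|V|\geq js$, then for all $z_1,\dots,z_j\in\{0,1\}^m$,
\[
\Pr[\,|X|\geq ju\text{ and }f(Z_i)=z_i\text{ for all }i\leq j\,]\geq\big((1-\epsilon)2^{-m}\big)^j.
\]
This is trivial for $j=0$. For $j\geq1$, let $W$ consist of the $s$ smallest elements of $V$, and apply~(\ref{e-main}) to the source $X\cap W$. It shows that, with probability at least $(1-\epsilon)2^{-m}$, the block $Z_1$ exists, lies in $W$ and satisfies $f(Z_1)=z_1$. Given any such $Z_1$, Fact~\ref{f-restart} says that $X\setminus Z_1$ is a random subset of a set containing $V\setminus W$. This set has at least $(j-1)s$ elements, so the claim follows by induction.

Taking $j=n$ and using $(1-\epsilon)^n\geq1-n\epsilon$, we conclude from Fact~\ref{f-lower} that $F$ is an $n\epsilon$-extractor for $(N,k)$-zero-fixing sources. If $s=k$, then $n\epsilon\leq2^{-\delta k}$. Otherwise $s=\lfloor(\log N)^{1/(l+2)}\rfloor$, and for large $N$ we have $n\epsilon\leq2^{-\delta s}\log N\leq1/\log N$. The number of output bits is $nm\geq\frac k{2s}\cdot2\delta s=\delta k$, and discarding the surplus does not increase the error.
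\end{proof}

\section{Conclusions and open problems}

Theorem~\ref{t-main} does not require $l$ to be constant. For instance, let $l=\log^*N\geq1$ be the least $l$ with $\log^{(l)}N\leq1$. The theorem then gives $\Omega(k/\log^*N)$ bits, with error $2^{-\Omega(k/\log^*N)}$, whenever $k/\log k$ is at least a large constant times $(\log^*N)^2$. For $k=\log^{(l)}N$ we extract a fraction of order $1/l$ of the entropy, while the upper bound in~\cite{PR} forces a loss of only about $l$ bits. We do not know whether the fraction has to tend to zero as $l$ grows.

The assumption that the fixed bits are zeros is used in Lemma~\ref{l-pairing}, where the first free element must come before all other elements of the set. If some bits are fixed to~1, this element may land in the middle of a block, and inserting it is then no longer a shift. It would be interesting to find a substitute for the pairing that works for bit-fixing sources.

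\end{document}
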